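\documentclass[11pt,letterpaper]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\mubar}{\bar\mu}
\newcommand{\poly}{\operatorname{poly}}

\begin{document}

\title{The complexity of Milnor invariants and of homotopy triviality of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Link homotopy, Milnor invariants, Magnus expansion, reduced free groups, coNP-completeness}
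\subjclass[2020]{57K10, 68Q17, 20F10, 20F14}

\begin{abstract}
We prove that it is $\coNP$-complete to decide whether a link is trivial up to link homotopy, even for closures of pure braids. By contrast, each Milnor number of a diagram can be computed in time polynomial in both the size of the diagram and the length of the index, and its indeterminacy can be computed in randomized polynomial time. We also decide homotopy triviality of an $m$-component link in randomized time $2^m$ times a polynomial, in place of a factorial number of tests. Lowering the base $2$ would refute the Set Cover Conjecture.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Can a given link be pulled apart if each component may pass through itself, but not through the others? Milnor \cite{Milnor54,Milnor57} called such a deformation a \emph{homotopy} of links, and showed that it exists exactly when his invariants $\mubar(i_1\ldots i_k)$ vanish for all sequences of distinct indices. This is an algorithm, but an expensive one in two ways. There are factorially many sequences to test, and each invariant is a coefficient in the expansion of a word obtained by repeated substitution, which is in general exponentially long.

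\begin{question}\label{q:main}
Can Milnor invariants be computed in polynomial time? Can homotopy triviality be decided in polynomial time?
\end{question}

We show that the second expense can be avoided, and that the first reflects real hardness. Links are given by oriented diagrams with numbered components. Throughout, $m$ is the number of components, and the \textbf{size} $c$ of a diagram is the larger of $m$ and the number of crossings.

\begin{theorem}\label{thm:main}
Deciding whether a diagram represents a homotopically trivial link is $\coNP$-complete. The problem is $\coNP$-hard already for closures of pure braids all of whose proper sublinks are homotopically trivial.
\end{theorem}

Both halves of the proof treat a Milnor invariant as a signed count of letters which occur in a prescribed order along a longitude. One such count depends only on the counts for the consecutive subsequences of its index, so it can be carried through Milnor's substitutions without writing out any long word. In the other direction, the leading counts of a product of words add, while those of a commutator multiply. A short word can therefore offer exponentially many choices, and the requirement that no index repeat forces the choices to be disjoint.

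In the rest of this introduction we state our algorithmic results and give consequences in topology and group theory. A reader who wants only the hardness result can read Sections~\ref{sec:defs} and~\ref{sec:central}, and then go to Section~\ref{sec:partition}.

\subsection{Computing Milnor invariants}

The invariant $\mubar(I)$ is the residue class of an integer $\mu(I)$, the Milnor number, modulo an indeterminacy $\Delta(I)$. The latter is a greatest common divisor of Milnor numbers, in general exponentially many. We recall the definitions in Section~\ref{sec:milnor}.

\begin{theorem}\label{thm:poly}
Given a diagram of size $c$, each of the following can be done in time polynomial in $c$ and $k$.
\begin{enumerate}
\item Compute $\mu(I)$ for a given sequence $I$ of length $k$, deterministically.
\item Compute $\Delta(I)$, and so $\mubar(I)$, by a randomized algorithm whose output is always a multiple of $\Delta(I)$ and is correct with probability at least $\frac12$.
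\item Decide whether all invariants $\mubar(I)$ of length at most $k$ vanish, by a randomized algorithm which always answers yes if they do, and otherwise answers no with probability at least $\frac12$.
\end{enumerate}
\end{theorem}

Repetition makes the probability of error exponentially small. Part (3) and Theorem~\ref{thm:main} together say that it is easy to test all the invariants of length at most $m$, but hard to test only those without repeated indices. We can quantify the cost of the restriction.

\begin{theorem}\label{thm:exp}
Homotopy triviality can be decided in randomized time $2^m\poly(c)$, with one-sided error. Conversely, suppose that it can be decided in randomized time $C^m\poly(c)$, where $C>1$. Then for all fixed $s$ and $\delta>0$, Set Cover for subsets of size at most $s$ in an $n$-element set can be solved in randomized time $C^{(1+\delta)n}\poly(n)$.
\end{theorem}

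The Set Cover Conjecture \cite{Cygan}, in its randomized form, asserts that no base smaller than $2$ works for all $s$. It thus implies that the base in Theorem~\ref{thm:exp} is optimal.

\subsection{Geometric topology and combinatorial group theory}

Lackenby \cite{Lackenby} proved that polynomially many Reidemeister moves suffice to untangle a diagram of the unknot, or to separate a diagram of a split link. The analogous statement for link homotopy is unlikely to hold.

\begin{corollary}\label{cor:moves}
Unless $\NP=\coNP$, no polynomial in $c$ bounds the number of Reidemeister moves and self-crossing changes needed to remove all crossings from a diagram of a homotopically trivial link.
\end{corollary}

The \textbf{reduced free group} $RF_n$ is the quotient of the free group on $x_1,\ldots,x_n$ in which each $x_i$ commutes with all of its conjugates. It is nilpotent, so its word problem is easy for fixed $n$. This changes when the rank is allowed to vary.

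\begin{corollary}\label{cor:word}
Deciding whether a word in $x_1,\ldots,x_n$ is trivial in $RF_n$, with $n$ part of the input, is $\coNP$-complete.
\end{corollary}

\subsection{Relation to other work and future directions}

Habegger and Lin \cite{HL} extended Milnor's procedure to an algorithm which compares two arbitrary links up to homotopy; see \cite{KM} for recent work on its implementation. We consider only comparison with the trivial link. For isotopy, recognition of the trivial link is in $\NP$ \cite{HLP}, and a number of other problems about links are $\NP$-hard, such as finding a large trivial sublink \cite{dMRST}; see also \cite{KT}. Kirby and Melvin \cite{KirbyMelvin} relate triple linking numbers to the $\NP$-hardness of a quantum invariant. We know of no published determination of the complexity of homotopy triviality.

Invariants of finite type $k$ can be computed in time $O(c^k)$ \cite{BN}, and for knots the exponent has been roughly halved \cite{BBHS}. In Theorem~\ref{thm:poly} the exponent does not depend on $k$.

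Our tools are elementary, and each has a history. Unitriangular matrices encode Massey products by work of Dwyer \cite{Dwyer}, and Kodani and Nosaka \cite{KN} use them to calculate Milnor invariants. Gadish, Ozbek, Sinha and Walter \cite{GOSW} evaluate ordered letter counts on an explicit word by maintaining partial counts in a single pass. Our Evaluation Lemma applies that technique to words which are given only implicitly. The random substitutions follow the noncommutative identity test of Bogdanov and Wee \cite{BW}. The translation between packing problems and square-free monomials is central to the algorithms of Koutis \cite{Koutis} and Williams \cite{Williams}.

Two directions seem worth pursuing.
\begin{enumerate}[I.]
\item We do not know whether randomness can be removed from Theorems~\ref{thm:poly} and~\ref{thm:exp}.
\item The links which we construct have many components, as they must by Theorem~\ref{thm:poly}(1). It would be interesting to know which geometric hypotheses make the problem easy regardless of $m$. Section~\ref{sec:brunnian} gives one.
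\end{enumerate}

\section{Definitions}\label{sec:defs}

\subsection{Magnus expansions and leading terms}

Let $F$ be the free group on $x_1,\ldots,x_m$, and set $[g,h]=g^{-1}h^{-1}gh$. The \textbf{Magnus expansion} is the multiplicative map
\[
M\colon F\to \Z\langle\!\langle X_1,\ldots,X_m\rangle\!\rangle,\qquad x_i\mapsto 1+X_i .
\]
For a sequence $J=j_1\ldots j_k$ of length $|J|=k$, write $X_J=X_{j_1}\cdots X_{j_k}$, and let $\langle J,f\rangle$ be the coefficient of $X_J$ in a series $f$. We call $J$ and $X_J$ \textbf{non-repeating} if $J$ is nonempty and its entries are distinct.

\begin{definition}
An element $g\in F$ \textbf{begins with $P$ in degree $p\ge1$} if $P$ is homogeneous of degree $p$ and all terms of $M(g)-1-P$ have degree greater than $p$. We allow $P=0$.
\end{definition}

\begin{lemma}\label{lem:leading}
Let $g$ and $h$ begin with $P$ and $Q$ in degrees $p$ and $q$. Then $[g,h]$ begins with $PQ-QP$ in degree $p+q$. If $p=q$ then $gh$ begins with $P+Q$ in degree $p$.
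\end{lemma}

\begin{proof}
Apply $M$ to the group ring identities
\begin{align*}
[g,h]-1&=g^{-1}h^{-1}\bigl((g-1)(h-1)-(h-1)(g-1)\bigr),\\
gh-1&=(g-1)+(h-1)+(g-1)(h-1).\qedhere
\end{align*}
\end{proof}

\subsection{Milnor invariants of diagrams}\label{sec:milnor}

Choose a base arc $a_{i0}$ on the $i$th component of a diagram. Starting there, the component passes under $n_i$ crossings, and we name its remaining arcs $a_{i1},\ldots,a_{i,n_i-1}$ in order. In the free group on all the arcs, let $u_{ij}$ be the over-arc at the $j$th of these crossings, raised to the sign of the crossing. Set
\[
v_{ij}=u_{i1}\cdots u_{ij},\qquad l_i=a_{i0}^{-e_i}\,v_{in_i},
\]
where $v_{i0}=1$ and $e_i$ is the sum of the signs of the self-crossings of the component. The word $l_i$ represents the preferred longitude. Note that $v_{ij}$ has length at most $c$ and $l_i$ has length at most $2c$.

Following Milnor, define homomorphisms $\eta_q$ from the free group on the arcs to $F$ by
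\begin{equation}\label{eq:eta}
\eta_1(a_{ij})=x_i,\qquad \eta_{q+1}(a_{ij})=\eta_q(v_{ij})^{-1}\,x_i\,\eta_q(v_{ij}).
\end{equation}
Since $M(g^{-1}x_ig)=1+M(g)^{-1}X_iM(g)$, induction on $q$ shows that $M\eta_{q+1}$ and $M\eta_q$ agree in degrees at most $q$. Thus the series $M\eta_q(l_i)$ have a limit $\Lambda_i$, which agrees with $M\eta_q(l_i)$ in degrees at most $q$.

\begin{definition}
The \textbf{Milnor number} of a sequence $Ji$, with $J$ nonempty, is $\mu(Ji)=\langle J,\Lambda_i\rangle$. Milnor numbers of length one are zero. The \textbf{indeterminacy} $\Delta(I)\geq 0$ is the greatest common divisor of the numbers $\mu(I')$, where $I'$ is obtained from $I$ by deleting at least one entry and permuting the rest cyclically. The \textbf{Milnor invariant} $\mubar(I)$ is the class of $\mu(I)$ in $\Z/\Delta(I)$.
\end{definition}

The only topological input we need is the following.

\begin{theorem}[Milnor \cite{Milnor54,Milnor57}]\label{thm:milnor}
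The indeterminacy $\Delta(I)$ and the class $\mubar(I)$ depend only on the isotopy class of the sublink whose components occur in $I$, and they are unchanged by cyclic permutation of $I$. A link is homotopically trivial if and only if $\mubar(I)=0$ for all non-repeating $I$.
\end{theorem}

For questions of vanishing the indeterminacy can be ignored.

\begin{lemma}\label{lem:numbers}
A link is homotopically trivial if and only if $\mu(I)=0$ for all non-repeating $I$. All $\mubar(I)$ with $|I|\le k$ vanish if and only if all $\mu(I)$ with $|I|\le k$ vanish.
\end{lemma}

\begin{proof}
Both collections of sequences are closed under deletion and cyclic permutation. If $I$ is a shortest sequence in the collection with $\mu(I)\ne0$, then $\Delta(I)=0$ and so $\mubar(I)\neq0$. Conversely, $\mu(I)=0$ implies $\mubar(I)=0$.
\end{proof}

\section{Central example: a curve in the complement of an unlink}\label{sec:central}

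We first treat links whose non-repeating Milnor numbers can be read from a single word. They will supply all of our hard instances.

\subsection{From words to links}

Let $w$ be a word in $x_1,\ldots,x_{m-1}$. Build a pure braid on $m$ strands in which the first $m-1$ strands never cross each other, and the last strand makes one excursion for each letter of $w$, in order. For the letter $x_i^{\pm1}$ it passes over strands $m-1,\ldots,i+1$, makes a full twist with strand $i$ whose two crossings have sign $\pm1$, and returns over strands $i+1,\ldots,m-1$.

\begin{definition}
Let $L_w$ be the closure of this braid, with base arcs at the top of the braid.
\end{definition}

This diagram has at most $2m|w|$ crossings, none of them self-crossings. For example $L_{x_1}$ is a Hopf link, and $L_{[x_1,x_2]}$ is the Borromean rings.

\subsection{Equating homotopy triviality with vanishing of letter counts}

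\begin{theorem}\label{thm:Lw}
The link $L_w$ is homotopically trivial if and only if $M(w)$ contains no non-repeating monomial.
\end{theorem}

This is implicit in \cite{Milnor54}. We deduce it from Theorem~\ref{thm:milnor}.

\begin{proof}
Let $\pi\colon F\to F$ send $x_m$ to $1$ and fix the other generators. Each $\eta_q(a_{mj})$ is a conjugate of $x_m$, so $\pi\eta_q(a_{mj})=1$. A component $i<m$ passes only under component $m$. Hence $\pi\eta_q(v_{ij})=1$, so that $\pi\eta_q(l_i)=1$ and $\pi\eta_q(a_{ij})=x_i$ for all $q$. Component $m$ passes under exactly one crossing during the excursion for $x_i^{\pm1}$, and this crossing has sign $\pm1$ and its over-arc on component $i$. Hence $\pi\eta_q(l_m)=w$.

On Magnus expansions, $\pi$ sets $X_m=0$. So for a nonempty sequence $J$ which does not contain $m$,
\begin{equation}\label{eq:Lw}
\mu(Jm)=\langle J,M(w)\rangle,\qquad \mu(Ji)=0\quad\text{for } i<m.
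\end{equation}
If $M(w)$ contains a non-repeating monomial, then $L_w$ is not homotopically trivial by Lemma~\ref{lem:numbers}.

Conversely, suppose that $L_w$ is not homotopically trivial, and let $I$ be a shortest non-repeating sequence with $\mu(I)\ne0$. By \eqref{eq:Lw} it contains $m$, so it has a cyclic permutation of the form $Jm$. As $\Delta(I)=0$, Theorem~\ref{thm:milnor} gives $\langle J,M(w)\rangle=\mu(Jm)=\mu(I)\neq0$.
\end{proof}

\section{Structural theorems}\label{sec:structural}

The Evaluation Lemma gives all of our upper bounds, and the Partition Criterion gives all of our lower bounds. We prove them in turn, and then deduce the theorems of the introduction.

\subsection{The Evaluation Lemma}

Measure series by
\[
\|f\|=\sum_J \bigl|\langle J,f\rangle\bigr|\,(8c)^{-|J|},
\]
where the sum includes the empty sequence. This norm is subadditive and submultiplicative.

\begin{lemma}\label{lem:norm}
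For every arc $a$ and every $q$ we have $\|M\eta_q(a)^{\pm1}-1\|\le \frac1{2c}$. Consequently any product of at most $2c+1$ series of the form $M\eta_q(a)^{\pm1}$, with $a$ and $q$ varying, has norm less than $5$.
\end{lemma}

\begin{proof}
A geometric series gives $\|M(x_i)^{\pm1}-1\|\le\frac1{8c-1}\le\frac1{7c}$, which settles the case $q=1$. Assume the bound for $q$, and put $V=M\eta_q(v_{ij})$. Each of $V$ and $V^{-1}$ is a product of at most $c$ series of norm at most $1+\frac1{2c}$. So
\[
\|M\eta_{q+1}(a_{ij})^{\pm1}-1\|=\bigl\|V^{-1}\bigl(M(x_i)^{\pm1}-1\bigr)V\bigr\|
\le\Bigl(1+\frac1{2c}\Bigr)^{2c}\frac1{7c}\le\frac{e}{7c}<\frac1{2c}.
\]
Finally, $(1+\frac1{2c})^{2c+1}\le\frac32e<5$.
\end{proof}

Let $R$ be one of the commutative rings
\[
\Z,\qquad \Z[z],\qquad \Z[\epsilon_1,\ldots,\epsilon_m]/(\epsilon_1^2,\ldots,\epsilon_m^2).
\]
The \textbf{height} of an element of $R$ is the sum of the absolute values of its coefficients. We use square matrices over $R$ with rows and columns numbered $0,\ldots,k$, and write $E_{a,b}$ for the matrix units. If $N_1,\ldots,N_m$ are strictly upper triangular, then $X_i\mapsto N_i$ defines a ring homomorphism $\rho$ on power series, which kills all terms of degree greater than $k$.

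\begin{lemma}[Evaluation Lemma]\label{lem:eval}
Suppose that the entries of the $N_i$ have height at most $B\ge1$. The matrices $\rho(\Lambda_1),\ldots,\rho(\Lambda_m)$ can be computed with $O(ck)$ matrix multiplications, and the entries of every matrix computed along the way have height at most $5(8ckB)^k$.
\end{lemma}

\begin{proof}
First compute $\rho M(x_i)^{\pm1}$, using $(1+N_i)^{-1}=\sum_{j\le k}(-N_i)^j$. Now suppose that $\rho M\eta_q(a)^{\pm1}$ is known for every arc $a$. One pass along each component, multiplying at each undercrossing, produces all of the matrices $\rho M\eta_q(v_{ij})^{\pm1}$. Then \eqref{eq:eta} gives all $\rho M\eta_{q+1}(a)^{\pm1}$. This round takes $O(c)$ multiplications. When $q=k$, a last pass gives $\rho M\eta_k(l_i)$. This equals $\rho(\Lambda_i)$, because the two series agree in degrees at most $k$.

Each matrix computed is $\rho(f)$ for a series with $\|f\|<5$, by Lemma~\ref{lem:norm}. The entries of $\rho(X_J)$ have height at most $(kB)^{|J|}$. So the entries of $\rho(f)$ have height at most
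\[
\sum_{|J|\le k}|\langle J,f\rangle|\,(kB)^{|J|}\le (8ckB)^k\,\|f\|.\qedhere
\]
\end{proof}

\subsection{The Partition Criterion}\label{sec:partition}

\begin{definition}
A \textbf{partition problem} on $[n]=\{1,\ldots,n\}$ consists of positive integers $s_1,\ldots,s_t$ with sum $n$, and for each $j$ a family $\cF_j$ of $s_j$-element subsets of $[n]$. A \textbf{solution} is a choice of pairwise disjoint sets $S_j\in\cF_j$.
\end{definition}

We attach to a partition problem a word in $n+t$ generators, which we call $x_1,\ldots,x_n,y_1,\ldots,y_t$. The corresponding Magnus variables are $X_i$ and $Y_j$. For a set $S=\{i_1<\cdots<i_s\}$ put
\[
[y_j,S]=[\ldots[[y_j,x_{i_1}],x_{i_2}],\ldots,x_{i_s}],\qquad X_S=X_{i_1}\cdots X_{i_s}.
\]
Let $A_j$ be the product, in any order, of the words $[y_j,S]$ for $S\in\cF_j$. Define balanced commutators by $\beta(A)=A$ and
\[
\beta(A_1,\ldots,A_t)=\bigl[\,\beta(A_1,\ldots,A_{\lceil t/2\rceil}),\ \beta(A_{\lceil t/2\rceil+1},\ldots,A_t)\,\bigr].
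\]
The \textbf{word of the problem} is $w=\beta(A_1,\ldots,A_t)$.

The word $[y_j,S]$ has length $3\cdot2^{|S|}-2$, and $A_j^{\pm1}$ appears in $w$ at most $2^{\lceil\log_2t\rceil}\le2t$ times. Therefore
\begin{equation}\label{eq:length}
|w|\le 6t\sum_{j=1}^t2^{s_j}|\cF_j|.
\end{equation}

\begin{theorem}[Partition Criterion]\label{thm:partition}
Let $w$ be the word of a partition problem. The link $L_w$, which has $n+t+1$ components, is homotopically trivial if and only if the problem has no solution. Every proper sublink of $L_w$ is homotopically trivial.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:leading}, the word $A_j$ begins in degree $s_j+1$ with
\[
P_j=\sum_{\{i_1<\cdots<i_{s_j}\}\in\cF_j}[\ldots[Y_j,X_{i_1}],\ldots,X_{i_{s_j}}],
\]
where brackets are now ring commutators. By the same lemma, $w$ begins in degree $\sum(s_j+1)=n+t$ with the balanced ring commutator of $P_1,\ldots,P_t$. This has the form
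\[
P=\sum_{\sigma}\kappa_\sigma\,P_{\sigma(1)}\cdots P_{\sigma(t)},
\]
where $\sigma$ runs over permutations, the $\kappa_\sigma$ are integers, and $\kappa_{\mathrm{id}}=1$. There are only $n+t$ variables, so monomials of larger degree have a repeated variable. Thus the non-repeating monomials of $M(w)$ are exactly those of $P$.

Suppose that $P$ contains a non-repeating monomial. It is a product, in some order, of one monomial from each $P_j$. The $X$-variables in a monomial of $P_j$ are indexed by a set $S_j\in\cF_j$, and these sets must be pairwise disjoint. So the problem has a solution.

Conversely, given a solution $S_1,\ldots,S_t$, consider the non-repeating monomial
\[
Y_1X_{S_1}\,Y_2X_{S_2}\cdots Y_tX_{S_t}.
\]
Every monomial of $P_j$ contains $Y_j$ and no other $Y$-variable, so only the term $P_1\cdots P_t$ contributes to its coefficient in $P$. Since $P_j$ is homogeneous of degree $s_j+1$, this coefficient is the product over $j$ of the coefficient of $Y_jX_{S_j}$ in $P_j$. In the bracket belonging to a set $S$, the only monomial which starts with $Y_j$ is $Y_jX_S$, and it has coefficient $1$. So each factor of the product is $1$. The first claim now follows from Theorem~\ref{thm:Lw}.

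Deleting the last component of $L_w$ leaves an unlink. Deleting another component leaves, up to isotopy, the link $L_{w'}$, where $w'$ is obtained by erasing one generator from $w$. The series $M(w')-1$ involves $n+t-1$ variables and has no term of degree less than $n+t$. It therefore has no non-repeating monomial, and Theorem~\ref{thm:Lw} applies again.
\end{proof}

\subsection{Algorithms}\label{sec:algorithms}

We use the Schwartz--Zippel lemma \cite{Schwartz,Zippel}. If a nonzero polynomial of degree $k$ over a field is evaluated at independent uniform elements of a finite subset $T$ of the field, then the value is zero with probability at most $k/|T|$.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
We may assume $k\ge2$. All matrices in this proof have rows and columns numbered $0,\ldots,k-1$.

For parts (1) and (3), choose integers $r_{j,s}$ and put $N_j=\sum_{s=1}^{k-1}r_{j,s}E_{s-1,s}$. Then for $1\le b\le k-1$,
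\begin{equation}\label{eq:entry}
\rho(\Lambda_i)_{0,b}=\sum_{j_1,\ldots,j_b}\mu(j_1\ldots j_b\,i)\;r_{j_1,1}\cdots r_{j_b,b}.
\end{equation}
Given $I=i_1\ldots i_k$, let $r_{j,s}$ be $1$ if $j=i_s$ and $0$ otherwise. Then $\rho(\Lambda_{i_k})_{0,k-1}=\mu(I)$. The Evaluation Lemma computes it with $O(ck^4)$ operations on integers of $O(k\log(ck))$ bits. This proves (1).

Distinct sequences $j_1\ldots j_b$ give distinct monomials in \eqref{eq:entry}. So the right-hand sides vanish identically as polynomials in the $r_{j,s}$ exactly when all Milnor numbers of length at most $k$ vanish. Choose the $r_{j,s}$ at random in $\{1,\ldots,2k\}$, and answer yes if all the entries \eqref{eq:entry} are zero. The Schwartz--Zippel lemma and Lemma~\ref{lem:numbers} give (3).

For (2), fix a position $p$ in $I$, and let $J=j_1\ldots j_{k-1}$ be the sequence $i_{p+1}\ldots i_ki_1\ldots i_{p-1}$. For $S\subseteq[k-1]$ let $J_S$ be the corresponding subsequence, and define a polynomial in commuting variables by
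\[
f_p(t_1,\ldots,t_{k-1})=\sum_{\emptyset\ne S\subsetneq[k-1]}\mu(J_S\,i_p)\prod_{s\in S}t_s.
\]
As $p$ and $S$ vary, $J_Si_p$ runs through all the sequences of length at least two in the definition of $\Delta(I)$. So $\Delta=\Delta(I)$ is the greatest common divisor of the coefficients of $f_1,\ldots,f_k$.

To evaluate $f_p$, take
\[
N_j=\sum_{s:\,j_s=j}\ \sum_{a<s}t_s\,E_{a,s}.
\]
An increasing path from row $0$ is determined by the set $S$ of columns it visits. Hence the sum of the entries in row $0$ of $\rho(\Lambda_{i_p})$ is
\[
1+f_p(t_1,\ldots,t_{k-1})+\mu(Ji_p)\,t_1\cdots t_{k-1}.
\]
The last term is known from part (1).

Let $T\subset\Z[z]$ be the set of $2^d$ polynomials of degree less than $d$ with coefficients $0$ and $1$. They remain distinct modulo every prime. Choose the $t_s$ at random in $T$, evaluate all the $f_p$, and let $g$ be the greatest common divisor of the coefficients of the resulting elements of $\Z[z]$. Repeat with independent choices to get $g'$, and output $\gcd(g,g')$. All polynomials in $z$ which occur have degree at most $kd$, so by the Evaluation Lemma this takes time polynomial in $c$, $k$ and $d$.

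Both $g$ and $g'$ are multiples of $\Delta$, and so the output is correct if $\Delta=0$. Suppose that $\Delta\ne0$. Then $g=0$ with probability at most $k2^{-d}$. Lemma~\ref{lem:norm} bounds the coefficients of $f_p$ by $5(8c)^k$, so if $g\neq 0$ then $g\le5(16cd)^k$. In that case $g/\Delta$ has at most $3+k\log_2(16cd)$ prime factors. For each such prime $\ell$, some $f_p/\Delta$ is nonzero modulo $\ell$. By the Schwartz--Zippel lemma over $\F_\ell(z)$, the prime $\ell$ divides $g'/\Delta$ with probability at most $k2^{-d}$. Thus the output differs from $\Delta$ with probability at most
\[
k2^{-d}\bigl(4+k\log_2(16cd)\bigr),
\]
which is less than $\frac12$ for a suitable $d=O(\log(ck))$.
\end{proof}

Adjoining elements of square zero discards the repeating sequences.

\begin{proposition}\label{prop:exp}
There is a randomized algorithm, running in time $2^m\poly(c)$, which accepts every homotopically trivial link and rejects every other link with probability at least $\frac12$.
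\end{proposition}

\begin{proof}
Assume $m\ge 2$, and work over $R=\Z[\epsilon_1,\ldots,\epsilon_m]/(\epsilon_1^2,\ldots,\epsilon_m^2)$ with $N_j=\epsilon_j\sum_{s=1}^{m-1}r_{j,s}E_{s-1,s}$. As in \eqref{eq:entry}, for $1\le b\le m-1$ we have
\[
\epsilon_i\,\rho(\Lambda_i)_{0,b}=\sum_{j_1\ldots j_bi\ \text{non-repeating}}\mu(j_1\ldots j_b\,i)\;r_{j_1,1}\cdots r_{j_b,b}\;\epsilon_{j_1}\cdots\epsilon_{j_b}\epsilon_i.
\]
The coefficients of the monomials in the $\epsilon$'s are polynomials of degree less than $m$ in the $r_{j,s}$. By Lemma~\ref{lem:numbers} they all vanish identically exactly when the link is homotopically trivial. Choose the $r_{j,s}$ at random in $\{1,\ldots,2m\}$, and accept if all of these elements of $R$ are zero.

The Evaluation Lemma uses $\poly(c)$ operations in $R$, on elements whose coefficients have $\poly(c)$ bits. Multiplication in $R$ is convolution of functions on the subsets of $[m]$. By \cite{BHKK} it takes $O(m^22^m)$ arithmetic operations, on integers which again have $\poly(c)$ bits.
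\end{proof}

\subsection{Proving the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:numbers}, a link fails to be homotopically trivial exactly when $\mu(I)\ne0$ for some non-repeating $I$. Such a sequence has length at most $m$, and it can be checked in deterministic polynomial time by Theorem~\ref{thm:poly}(1). So homotopy triviality is in $\coNP$.

For hardness, recall that Exact Cover by $3$-Sets is $\NP$-complete \cite[Problem SP2]{GJ}. It asks whether $[3t]$ is a disjoint union of members of a given family $\cF$ of three-element subsets. This is the partition problem with $s_j=3$ and $\cF_j=\cF$ for $1\le j\le t$. By \eqref{eq:length}, its word has length at most $48t^2|\cF|$. So the closed pure braid $L_w$, on $4t+1$ strands, can be drawn in polynomial time. By the Partition Criterion its proper sublinks are homotopically trivial, and it is itself homotopically trivial if and only if there is no exact cover.
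\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
The algorithm is Proposition~\ref{prop:exp}. For the converse, the point is to make the number $t$ of auxiliary components small compared with $n$. We do so by grouping sets together, as in \cite{Cygan}.

Let $\cF$ be a family of subsets of $[n]$ of size at most $s$. Replace it by the family of all nonempty subsets of its members. The least number of sets in a cover of $[n]$ does not change, and it is now the least $h\le n$ for which $[n]$ has a partition into exactly $h$ members of $\cF$. It suffices to test each $h$.

Put $q=\lceil1/\delta\rceil$ and $t=\lceil h/q\rceil$. Let $q_j=q$ for $j<t$, and let $q_t=h-(t-1)q$. Given positive integers $s_1,\ldots,s_t\le qs$ with sum $n$, let $\cF_j$ consist of the $s_j$-element sets which are disjoint unions of exactly $q_j$ members of $\cF$. The required partition exists if and only if one of these partition problems has a solution. We may also assume that $s_1\le\cdots\le s_{t-1}$, since the first $t-1$ groups can be reordered. This leaves at most $(n+1)^{qs}$ problems.

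For fixed $s$ and $\delta$, each problem can be written down in polynomial time, and by \eqref{eq:length} its link has size polynomial in $n$. The link has $n+t+1\le(1+\delta)n+2$ components. Run the assumed algorithm on each of these links, repeating it $O(\log n)$ times to control the total probability of error. By the Partition Criterion this solves Set Cover in time $C^{(1+\delta)n}\poly(n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moves}]
A sequence of polynomially many moves passes only through diagrams of polynomial size, and can be checked in polynomial time. A polynomial bound would thus put a $\coNP$-complete problem in $\NP$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:word}]
A word $w$ is trivial in $RF_n$ if and only if $M(w)$ contains no non-repeating monomial \cite{Milnor54}. The coefficient of a given monomial $X_{j_1}\cdots X_{j_k}$ is the corner entry of $\rho M(w)$, where $N_j=\sum_{s:\,j_s=j}E_{s-1,s}$. This is a product of $|w|$ integer matrices, so the problem is in $\coNP$. By Theorems~\ref{thm:Lw} and~\ref{thm:partition}, the word of an instance of Exact Cover by $3$-Sets is trivial in $RF_{4t}$ exactly when there is no exact cover.
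\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Two links with five components}

Take $n=t=2$ and $s_1=s_2=1$. If $\cF_1=\cF_2=\{\{1\}\}$, the partition problem has no solution, and its word is
\[
w=\bigl[\,[y_1,x_1],\,[y_2,x_1]\,\bigr].
\]
The monomial $Y_1X_1Y_2X_1$ has coefficient $1$ in $M(w)$. So by \eqref{eq:Lw} and Lemma~\ref{lem:numbers}, the link $L_w$ has a nonzero Milnor invariant and is not isotopic to an unlink. But this monomial repeats $X_1$, as do all the others of degree four, and $L_w$ is homotopically trivial.

Now add the set $\{2\}$ to $\cF_2$. The word becomes
\[
w'=\bigl[\,[y_1,x_1],\,[y_2,x_1][y_2,x_2]\,\bigr],
\]
and the solution $S_1=\{1\}$, $S_2=\{2\}$ appears in $M(w')$ as the monomial $Y_1X_1Y_2X_2$. Thus $L_{w'}$ is not homotopically trivial. The test of Theorem~\ref{thm:poly}(3) with $k=5$ detects nonzero invariants for both links. The difficulty in Theorem~\ref{thm:main} lies in finding a non-repeating monomial among the many repeating ones.

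\subsection{Brunnian links}\label{sec:brunnian}

Suppose that every proper sublink of an $m$-component link is \emph{isotopic} to an unlink. A sequence of length at most $m$ which repeats one index must omit another, so its Milnor invariant vanishes by Theorem~\ref{thm:milnor}. Hence the link is homotopically trivial exactly when all of its invariants of length at most $m$ vanish. By Theorem~\ref{thm:poly}(3), this can be decided in randomized polynomial time.

So unless every problem in $\NP$ has a randomized polynomial-time algorithm, the condition on proper sublinks in Theorem~\ref{thm:main} cannot be strengthened from homotopy to isotopy.

\end{document}
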